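\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[$5$D NLW in Besov spaces: a short proof]{A short proof of global well-posedness and scattering for the $5$D defocusing conformal NLW with radial data in a critical Besov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35L71, 35B40.}
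\keywords{Nonlinear wave equation, scattering, Besov spaces, weighted energy estimates}

\begin{abstract}
We give a short proof of the theorem of Miao, Yang and Zhao that radial data in $\dot B^3_{1,1}\times\dot B^2_{1,1}(\R^5)$ generate global, scattering solutions of the defocusing conformal wave equation. The proof applies a single multiplier, the $r$-weighted multiplier of Dafermos and Rodnianski with weight $r$, to the solution itself. The resulting identity bounds the scattering norm directly by the data, so no decomposition of the solution, conformal energy, bootstrap or compactness argument is needed. The bound obtained is linear in the Besov norm.
\end{abstract}

\maketitle

\section{Introduction}

The defocusing wave equation
\begin{equation}\label{NLW-p}
\pa_{tt}u-\Delta u+|u|^pu=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
is invariant under $u\mapsto\lambda^{2/p}u(\lambda t,\lambda x)$. This scaling preserves the $\dot H^{s_p}\times\dot H^{s_p-1}$ norm of the data, where $s_p=\frac d2-\frac2p$. We are concerned with the conformal power $p=\frac4{d-1}$. Then $s_p=\frac12$, which is half a derivative below the conserved energy.

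For this power, local well-posedness and small data scattering in $\dot H^{1/2}\times\dot H^{-1/2}$ are due to Lindblad and Sogge \cite{LS}. Scattering for large, regular and localized data goes back to Strauss \cite{Strauss} and rests on the conformal energy, which is not scale invariant. Dodson \cite{D1} proved scattering for large radial data in the scale-invariant space $\dot B^2_{1,1}\times\dot B^1_{1,1}(\R^3)$, and Miao, Yang and Zhao \cite{MYZ} obtained the corresponding theorem on $\R^5$. Both proofs split the solution, pass to hyperbolic coordinates, and finish with a profile decomposition. Dodson later treated all radial data in $\dot H^{1/2}\times\dot H^{-1/2}$ by longer arguments \cite{D2,D4}.

The simplest earlier proof of the Besov space theorem known to us is also due to Dodson \cite{D3}. It covers $d\geq4$ and has three steps:
\begin{enumerate}
\item The free wave is subtracted from $u$, and the conformal energy $Q(t)$ of the remainder is differentiated in time.
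\item The error terms are estimated by means of the dispersive estimate and a radial Sobolev inequality for the free wave.
\item Fubini's theorem, H\"older's inequality and the Strichartz estimate give a nonlinear inequality for $\int t^{-2}Q(t)\,dt$, which is closed by absorption.
\end{enumerate}
We show that these steps can be replaced by one identity for $u$ that has no error terms.

Write $\vec u=(u,\pa_tu)$. Let $S(t)(f,g)$ be the free wave with data $(f,g)$, and let $\vec S(t)=(S(t),\pa_tS(t))$. Put
\[
\cH^s=\dot H^s\times\dot H^{s-1}(\R^5),\qquad \cB=\dot B^3_{1,1}\times\dot B^2_{1,1}(\R^5).
\]
In five dimensions the Cauchy problem reads
\begin{equation}\label{NLW}
\left\{
\begin{aligned}
&\pa_{tt}u-\Delta u+|u|u=0,\qquad (t,x)\in\R\times\R^5,\\
&\vec u(0)=(u_0,u_1).
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{main}
Let $(u_0,u_1)\in\cB$ be radial. Then \eqref{NLW} has a unique global solution $u$, and there are $(u_0^\pm,u_1^\pm)\in\cH^{1/2}$ such that
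\begin{equation}\label{scatter}
\lim_{t\to\pm\infty}\big\|\vec u(t)-\vec S(t)(u_0^\pm,u_1^\pm)\big\|_{\cH^{1/2}}=0.
\end{equation}
For an absolute constant $C$,
\begin{equation}\label{bound}
\norm{u}_{L^3_{t,x}(\R\times\R^5)}\leq C\norm{(u_0,u_1)}_{\cB}.
\end{equation}
On bounded sets of radial data in $\cB$, the solution map is Lipschitz from the $\cH^{1/2}$ norm of the data to the norm $\sup_{t}\norm{\vec u(t)}_{\cH^{1/2}}+\norm{u}_{L^3_{t,x}(\R\times\R^5)}$.
\end{theorem}

\begin{remark}
1. Theorem \ref{main} contains the main theorem of \cite{MYZ}, in which the right side of \eqref{bound} is an unspecified function $A(M)$ of $M=\norm{(u_0,u_1)}_{\cB}$. Dodson \cite{D3} obtained $A(M)=C(M+M^2)$. Here $A(M)=CM$.

\smallskip
2. The multiplier we use is known. The family $r^\gamma(\pa_t+\pa_r)$ was introduced by Dafermos and Rodnianski \cite{DR} for linear waves. S.~Yang \cite{Yang} applied it to \eqref{NLW-p}, for data with finite $(1+|x|)^{\gamma_0}$-weighted energy, $\gamma_0>1$. Our identity \eqref{formal} is the radial case, with $\gamma=1$, of the computation in \cite[Section 4]{Yang}. The observation of this paper is that this case proves Theorem \ref{main} on its own: its spacetime term controls the scattering norm, and its initial term is controlled by the Besov norm.

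\smallskip
3. The work of Shen is also close to ours. For the conformal power he proved scattering for data in $\dot H^{1/2}\times\dot H^{-1/2}$, radial or not, with finite $|x|$-weighted energy. See \cite{Shen1} for $d=3$, and a remark in the introduction of \cite{Shen2} for $4\leq d\leq9$. Together with Lemma \ref{data} below, that remark gives another route to \eqref{scatter}. Shen's Morawetz estimate carries the weight $t/|x|$, which degenerates for $|x|\gg t$. He treats that region by small data theory outside a cone that depends on the profile of the data, so the argument does not give a bound such as \eqref{bound}. The density $e$ below is, up to a constant, his inward energy density.
\end{remark}

Here is the argument in outline. For a radial solution $u=u(t,r)$, $r=|x|$, set
\begin{equation}\label{def-e}
e=\frac12\big|(\pa_t+\pa_r)(r^2u)\big|^2+r^2u^2+\frac13r^4|u|^3 .
\end{equation}
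A three-line computation gives, formally,
\begin{equation}\label{formal}
\frac{d}{dt}\int_0^\infty r\,e(t,r)\,dr=-\int_0^\infty e(t,r)\,dr .
\end{equation}
The last term of $e$ is the integrand of the scattering norm. Integration in time therefore leads to the following estimate.

\begin{proposition}\label{key}
Let $u$ be a radial solution of \eqref{NLW} on $[0,T]$ with $\vec u\in C([0,T];\cH^1)$. Then
\begin{equation}\label{key-est}
\frac13\int_0^T\!\!\int_0^\infty|u|^3r^4\,dr\,dt\leq\cE(u_0,u_1):=\int_0^\infty r\,e(0,r)\,dr .
\end{equation}
\end{proposition}

The fundamental theorem of calculus shows that $\cE(u_0,u_1)\les M^2+M^3$. This proves Theorem \ref{main} for Schwartz data, and the general case follows by density.

Section \ref{basics} contains the bound for $\cE$ and the standard local theory. In Section \ref{scattering} we deduce Theorem \ref{main} from Proposition \ref{key}, which is proved in Section \ref{weighted}. Apart from the inequalities of Bernstein, Hardy and Sobolev, the only result used without proof is the classical Strichartz estimate \eqref{stri}.

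Throughout, solutions and data are real valued, and $X\les Y$ means $X\leq CY$ with an absolute constant $C$. For a time interval $I$ we abbreviate $L^q(I)=L^q_{t,x}(I\times\R^5)$ and put
\[
\norm{u}_{Z(I)}=\sup_{t\in I}\norm{\vec u(t)}_{\cH^{1/2}}+\norm{u}_{L^3(I)}.
\]
We give $\cH^s$ its Hilbert norm, so that $\vec S(t)$ is a unitary group.

\section{Basic tools and the local theory}\label{basics}

\subsection{Radial functions in Besov spaces}
Let $P_j$, $j\in\Z$, be the Littlewood--Paley projections, with radial symbols. For $s>0$, the space $\dot B^s_{1,1}(\R^5)$ is the completion of the Schwartz class under the norm $\sum_j2^{js}\norm{P_jf}_{L^1}$. Averaging over rotations does not increase this norm, so every radial element of $\cB$ is a limit of radial Schwartz data. Bernstein's inequalities
\[
\norm{P_jf}_{L^2}\les2^{5j/2}\norm{P_jf}_{L^1},\qquad \|\nabla^kP_jf\|_{L^1}\les2^{jk}\norm{P_jf}_{L^1}\quad(k=2,3),
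\]
summed in $j$, give
\begin{equation}\label{embed}
\norm{(u_0,u_1)}_{\cH^{1/2}}+\|\nabla^3u_0\|_{L^1}+\|\nabla^2u_1\|_{L^1}\les\norm{(u_0,u_1)}_{\cB}.
\end{equation}

The weighted bounds behind the next lemma also appear in \cite[Section 2]{MYZ}. We prove them directly.

\begin{lemma}\label{data}
If $(u_0,u_1)$ are radial Schwartz functions and $M=\norm{(u_0,u_1)}_{\cB}$, then
\[
\cE(u_0,u_1)\les M^2+M^3 .
\]
\end{lemma}

\begin{proof}
Let $h\in C^1(0,\infty)$ vanish at infinity, and let $k\geq1$. Since $|h(r)|\leq\int_r^\infty|h'(s)|\,ds$, Fubini's theorem gives
\begin{equation}\label{ftc}
\sup_{r>0}r^k|h(r)|+k\int_0^\infty r^{k-1}|h|\,dr\leq2\int_0^\infty r^k|h'|\,dr .
\end{equation}
Regard $u_0,u_1$ as functions of $r$. As $|\pa_r^kf|\leq|\nabla^kf|$, the estimate \eqref{embed} implies
\[
\int_0^\infty r^4\big(|u_0'''|+|u_1''|\big)\,dr\les M .
\]
Apply \eqref{ftc} to $u_0''$ and $u_1'$ with $k=4$, then to $u_0'$ and $u_1$ with $k=3$, and then to $u_0$ with $k=2$. For $m=|u_1|+|u_0'|+|u_0|/r$ we obtain
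\[
\sup_{r>0}r^3m+\int_0^\infty r^2m\,dr\les M .
\]
By \eqref{def-e}, $r\,e(0,r)\les r^5m^2+r^8m^3\les(M+M^2)\,r^2m$. It remains to integrate in $r$.
\end{proof}

\subsection{The local theory}
The material of this subsection is standard (see \cite{LS}) and is included to keep the paper self-contained.

\begin{proposition}[Strichartz estimate \cite{Stri,LS,KT}]
There is a constant $C_0$ with the following property. If $I$ is an interval, $t_0\in I$, $(f,g)\in\cH^{1/2}$ and $F\in L^{3/2}(I)$, then
\[
v(t)=S(t-t_0)(f,g)+\int_{t_0}^tS(t-\tau)(0,F(\tau))\,d\tau
\]
satisfies $\vec v\in C(I;\cH^{1/2})$ and
\begin{equation}\label{stri}
\norm{v}_{Z(I)}\leq C_0\big(\norm{(f,g)}_{\cH^{1/2}}+\norm{F}_{L^{3/2}(I)}\big).
\end{equation}
\end{proposition}

We use it together with the following consequence of H\"older's inequality:
\begin{equation}\label{holder}
\big\||u|u-|v|v\big\|_{L^{3/2}(I)}\leq\big(\norm{u}_{L^3(I)}+\norm{v}_{L^3(I)}\big)\norm{u-v}_{L^3(I)}.
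\end{equation}

\begin{definition}
A \emph{solution} of \eqref{NLW} on an interval $I\ni0$ is a function $u$ such that $\vec u\in C(I;\cH^{1/2})$, $u\in L^3(J)$ for every compact interval $J\subset I$, and
\begin{equation}\label{duhamel}
u(t)=S(t)(u_0,u_1)-\int_0^tS(t-\tau)\big(0,|u|u(\tau)\big)\,d\tau,\qquad t\in I.
\end{equation}
\end{definition}

\begin{lemma}\label{lip}
If $u$ and $v$ are solutions on $I$ with $\norm{u}_{L^3(I)},\norm{v}_{L^3(I)}\leq K$, then
\[
\norm{u-v}_{Z(I)}\leq C(K)\norm{\vec u(0)-\vec v(0)}_{\cH^{1/2}}.
\]
\end{lemma}

\begin{proof}
Cut $I$, at $0$ and at further points, into $O(1+K^3)$ intervals $J$ on which $\norm{u}_{L^3(J)}+\norm{v}_{L^3(J)}\leq1/(2C_0)$. Let $t_J$ be the endpoint of $J$ nearest to $0$. By \eqref{stri} and \eqref{holder},
\[
\norm{u-v}_{Z(J)}\leq C_0\norm{\vec u(t_J)-\vec v(t_J)}_{\cH^{1/2}}+\tfrac12\norm{u-v}_{L^3(J)}.
\]
Absorb the last term and iterate, starting from $t=0$.
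\end{proof}

\begin{lemma}\label{local}
Let $(u_0,u_1)\in\cH^{1/2}$.
\begin{enumerate}
\item[(i)] There is a unique solution $u$ of \eqref{NLW} on a maximal open interval $I$. It is radial if the data are radial.
\item[(ii)] If $\norm{u}_{L^3(I)}<\infty$, then $I=\R$ and \eqref{scatter} holds.
\item[(iii)] If $u_0,u_1$ are Schwartz functions, then $\vec u\in C(I;\cH^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $T>0$ with $\norm{S(t)(u_0,u_1)}_{L^3([-T,T])}\leq\eta:=1/(8C_0)$. By \eqref{stri} and \eqref{holder}, the right side of \eqref{duhamel} is a contraction on the closed ball of radius $2\eta$ in $L^3([-T,T])$, and its fixed point is a solution. Lemma \ref{lip} gives uniqueness, and uniqueness gives the radial symmetry.

(ii) For $t<t'$ in $I$, the estimate \eqref{stri} yields
\[
\big\|\vec S(-t')\vec u(t')-\vec S(-t)\vec u(t)\big\|_{\cH^{1/2}}\leq C_0\norm{u}_{L^3([t,t'])}^2 .
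\]
Thus $\vec S(-t)\vec u(t)$ converges at both ends of $I$. At a finite endpoint $\vec u(t)$ would converge too, and (i) would extend the solution. Hence $I=\R$, and the two limits are the data $(u_0^\pm,u_1^\pm)$ in \eqref{scatter}.

(iii) Let $J\subset I$ be a compact interval containing $0$, and let $K=\norm{u}_{L^3(J)}$. Lemma \ref{lip}, applied to $u$ and its translate by $y\in\R^5$, gives
\[
\sup_{t\in J}\norm{\vec u(t,\cdot+y)-\vec u(t)}_{\cH^{1/2}}\leq C(K)\,|y|\norm{(u_0,u_1)}_{\cH^{3/2}}.
\]
Divide by $|y|$ and let $y\to0$ along each coordinate axis. Fatou's lemma in Fourier space shows that $\vec u(t)$ is bounded in $\cH^{3/2}$ on $J$. Since $\vec u$ is continuous in $\cH^{1/2}$, it is continuous in $\cH^1$ by interpolation.
\end{proof}

\section{Global well-posedness and scattering}\label{scattering}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
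Let $M=\norm{(u_0,u_1)}_{\cB}$. Suppose first that the data are radial Schwartz functions, and let $u$ be the maximal solution, defined on $I$. By Lemma \ref{local}(i) and (iii), Proposition \ref{key} applies on every interval $[0,T]\subset I$. It also applies to $u(-t)$, whose data $(u_0,-u_1)$ have the same norm. With Lemma \ref{data} we get
\begin{equation}\label{apriori}
\norm{u}_{L^3(I)}^3\les M^2+M^3,
\end{equation}
and so $I=\R$ by Lemma \ref{local}(ii).

For general radial data in $\cB$, take radial Schwartz data converging to them in $\cB$, and hence in $\cH^{1/2}$. The corresponding solutions $u^n$ are global and bounded in $L^3(\R)$ by \eqref{apriori}. Lemma \ref{lip} shows that they form a Cauchy sequence for the norm of $Z(\R)$. By \eqref{stri} and \eqref{holder}, the limit $u$ satisfies \eqref{duhamel} on $\R$, and it inherits \eqref{apriori} with $I=\R$. Lemma \ref{local} now gives uniqueness and \eqref{scatter}, and Lemma \ref{lip} gives the Lipschitz dependence.

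If $M\geq1$, then \eqref{bound} follows at once from \eqref{apriori}. If $M\leq1$, then \eqref{stri}, \eqref{embed} and \eqref{apriori} give
\[
\norm{u}_{L^3(\R)}\les M+\norm{u}_{L^3(\R)}^2\les M+M^{4/3}\les M.\qedhere
\]
\end{proof}

\section{The weighted energy and the spacetime estimate}\label{weighted}

\subsection{The identity}
Let $u$ be as in Proposition \ref{key}. On $\Omega=(0,T)\times(0,\infty)$ define
\[
w=r^2u,\qquad q=(\pa_t+\pa_r)w,\qquad G(w)=w^2+\frac13|w|^3,\qquad V=\frac{G(w)}{r^2},
\]
so that $e=\frac12q^2+V$. Since $\Delta=\pa_{rr}+\frac4r\pa_r$ on radial functions, \eqref{NLW} becomes
\begin{equation}\label{1D}
(\pa_t-\pa_r)q=w_{tt}-w_{rr}=-2u-r^2|u|u=-\frac{G'(w)}{r^2}.
\end{equation}
Multiplication by $q$ gives
\begin{equation}\label{chain}
(\pa_t-\pa_r)\frac{q^2}{2}=-\frac{(\pa_t+\pa_r)G(w)}{r^2}=-(\pa_t+\pa_r)V-\frac{2V}{r},
\end{equation}
that is,
\begin{equation}\label{div}
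\pa_te+\pa_r\Big(V-\frac{q^2}{2}\Big)=-\frac{2V}{r}.
\end{equation}
Multiplying by $r$ and integrating by parts leads formally to \eqref{formal}.

\subsection{Proof of Proposition \ref{key}}
We only have to justify this computation. By hypothesis $\vec u\in C([0,T];\cH^{1/2}\cap\cH^1)$. Hardy's inequality shows that $u/|x|$, like $\nabla u$ and $u_t$, is continuous in $L^2(\R^5)$. Sobolev's inequality shows that $u$ is continuous in $L^{5/2}\cap L^{10/3}\subset L^3(\R^5)$. As $q=r^2(u_t+u_r+2u/r)$ and $V=r^4(u^2/r^2+|u|^3/3)$, it follows that
\begin{equation}\label{integrable}
q^2,\ V\in C\big([0,T];L^1(0,\infty)\big).
\end{equation}
Moreover, $w\in H^1_{\rm loc}(\Omega)$, and $w$ is locally bounded because $w\in C([0,T];H^1_{\rm loc}(0,\infty))$. By \eqref{1D}, both $q$ and $(\pa_t-\pa_r)q$ belong to $L^2_{\rm loc}(\Omega)$. Mollifying $q$ and $w$, we see that the two chain rules
\[
(\pa_t-\pa_r)\frac{q^2}2=q\,(\pa_t-\pa_r)q,\qquad(\pa_t+\pa_r)G(w)=G'(w)\,q
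\]
used in \eqref{chain} hold in the sense of distributions on $\Omega$. So does \eqref{div}.

In view of \eqref{integrable}, for every $a\in C_c^\infty(0,\infty)$ we therefore have
\begin{equation}\label{tested}
\int_0^\infty a\,e(T,r)\,dr+\int_0^T\!\!\int_0^\infty\Big[a'\,\frac{q^2}{2}+\Big(\frac{2a}{r}-a'\Big)V\Big]dr\,dt=\int_0^\infty a\,e(0,r)\,dr .
\end{equation}
Fix $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi(0)=1$, and take $a=a_n(r)=r\,\chi(n^{-1}\log r)$. Since $0\leq a_n\leq r$, the first term of \eqref{tested} is nonnegative and the right side is at most $\cE(u_0,u_1)$. The functions $a_n/r$ and $a_n'$ are uniformly bounded and tend to $1$ pointwise. By \eqref{integrable} and dominated convergence,
\[
\int_0^T\!\!\int_0^\infty\Big(\frac{q^2}{2}+V\Big)dr\,dt\leq\cE(u_0,u_1).
\]
Since $V\geq\frac13r^4|u|^3$, this proves \eqref{key-est} and completes the proof of Theorem \ref{main}.\qed

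\end{document}
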